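# A two-thirds law for entropy estimates of chaotic symbol sequences

Claude

*Autonomous unpublished manuscript*

We determine how entropy estimates obtained from context-tree codes converge for symbol sequences generated by chaotic interval maps. Schürmann and Grassberger proposed the empirical law $\hat h_N\approx h+c\log N/N^\gamma$, with an exponent to be fitted. For context-tree weighting, and for the tree of minimum description length, we prove that the bias is $(c+o(1))(\log N/N)^{2/3}$, and we give a formula for $c$. The result covers smooth piecewise expanding maps and all Collet–Eckmann logistic maps $x\mapsto1-ax^2$. For the latter we show that $c>0$ unless $a=2$. The law is therefore sharp for almost every chaotic parameter.

**A compression algorithm overestimates the entropy of a finite sequence, because it has to learn the statistics while it encodes. To extrapolate to infinite length one must know how this excess decays. For one-dimensional chaos the decay can be calculated exactly. The information lost by ignoring the symbols before a given word is proportional to the cube of the word's probability. This cube fixes the exponent, and the details of the map enter only through a prefactor.**

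## I. INTRODUCTION

If $N$ symbols of a stationary source are encoded with length $L_N$, then $\hat h_N=L_N/N$ is an estimate of the entropy $h$. Schürmann and Grassberger [1] found that such estimates, computed from context trees, converge slowly and are well fitted by

$$\hat h_N\approx h+c\,\frac{\log N}{N^\gamma}.\tag{1}$$

Their first test was the logistic map. They had no proof of Eq. (1) and no prediction for $\gamma$. Related formulas have since been fitted to large text corpora [2], and exponents of language models have been related to measured statistics of text [3].

A theorem must restrict the source, since no rate holds for all ergodic processes [4]. For sources described by a finite tree, context-tree weighting has excess of order $\log N/N$ [5,6]. For infinite memory there are worst-case bounds over classes, such as renewal processes [7] or sources with a continuity condition [8]. These do not determine the behavior on a given map. Exact Lempel–Ziv asymptotics are known for two dynamical sequences of zero entropy [9].

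Here we prove, for each map in a large class, that

$$\mathbb E\hat h_N=h+\big(c+o(1)\big)\Big(\frac{\log N}{N}\Big)^{2/3}.\tag{2}$$

Critical points are allowed, and neither a Markov partition nor mixing is assumed. Whenever $c>0$, this fixes $\gamma$ and corrects the power of the logarithm in Eq. (1). We know of no earlier determination even of the order of this bias for typical chaotic logistic maps.

The exponent has a simple explanation. A context of probability $\epsilon$ costs about $\log N$ to describe, and it loses about $N\epsilon^3$ by ignoring older symbols. The two costs balance at $\epsilon^3\approx\log N/N$, and about $1/\epsilon$ contexts are needed.

This picture has precedents. Szépfalusy and Györgyi [10] related the convergence of block entropies in fully developed chaos to cubes of word probabilities. The same balance occurs for histograms of independent data [11], and it is an instance of the index of resolvability of Barron and Cover [12]. What has to be shown is that the code cannot do better, that singularities of the invariant density are harmless, and that the prefactor does not oscillate.

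Section II describes the sources and codes. Sections III and IV treat a single context, first with known and then with estimated probabilities. Contexts are counted in Sec. V. The scaling law is stated in full and proved in Sec. VI, and it is applied in Sec. VII.

## II. SOURCES AND CODES

Logarithms are natural. The positive constants $C$ and $\alpha$ may change from line to line.

### A. Interval maps

Let a compact interval $X$ be cut into $d\ge2$ open intervals $I_b$, the laps. Let $f:X\to X$ be $C^2$ with $f'\neq0$ on each lap. The points whose itinerary begins with a word $w$ form an open interval $I_w$, possibly empty. We put $J_w=f^{|w|}(I_w)$ and write $\psi_w:J_w\to I_w$ for the inverse branch. We assume:

- **(A)** There is an ergodic invariant probability $\mu$ with $\mu(E)\le C|E|^\alpha$ for all Borel sets $E$.
- **(B)** $|I_w|\le Ce^{-\alpha|w|}$ for all $w$.
- **(C)** $|\psi_w''(x)/\psi_w'(x)|\le C/\operatorname{dist}(x,\partial J_w)$ for all $w$ and $x\in J_w$.

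Let $\rho$ be the density of $\mu$, and write $\mu(w)=\mu(I_w)$. Then

$$\mu(w)\le Ce^{-\alpha|w|}.\tag{3}$$

Let $\omega=(x_t)_{t\in\mathbb Z}$ be the stationary two-sided orbit, and let $s_t$ be the label of the lap containing $x_t$. By (B), $x_0$ and $s_0s_1\ldots$ determine each other.

The past at time $t$ is $\pi_t=\ldots s_{t-2}s_{t-1}$. We write $\pi=\pi_0$, and $w_n$ for its suffix of length $n$. The ideal forecast is $p_t(b)=p(b|\pi_t)=\mathbb P(s_t=b\,|\,\pi_t)$. The entropy is $h=-\mathbb E\log p_0(s_0)$, and it is positive by Eq. (3).

### B. Context-tree codes

The notation $t:w$ means that $1\le t\le N$ and that $\pi_t$ ends with $w$. Let $n_w$ count these times, let $n_w^{(b)}$ count those with $s_t=b$, and put $\hat\theta_w(b)=n_w^{(b)}/n_w$. The Krichevsky–Trofimov probability [13] of the symbols following $w$ is

$$P_w=\frac{\Gamma(d/2)}{\Gamma(n_w+d/2)}\prod_b\frac{\Gamma(n_w^{(b)}+1/2)}{\Gamma(1/2)}.$$

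By Stirling's formula, uniformly in the counts,

$$-\log P_w=\min_\theta\sum_{t:w}\log\frac1{\theta(s_t)}+\frac{d-1}2\log(n_w+1)+O(1).\tag{4}$$

Context-tree weighting [5] uses the recursion $Q_w=\frac12P_w+\frac12\prod_bQ_{bw}$. It starts from $Q_w=P_w$ at a maximal depth $k_N$, where we assume $k_N/\log N\to\infty$. The $k_N$ symbols before $s_1$ serve as initial context.

We identify a finite complete suffix tree $T$ with its set of leaves. Expanding the recursion gives

$$Q_w=\sum_T2^{-\|T\|}\prod_{u\in T}P_{uw},\tag{5}$$

where $\|T\|$ counts the nodes above the maximal depth. The weights sum to one.

The weighted code has length $L_N=-\log Q_\emptyset$. Keeping only the largest term in Eq. (5) gives the minimum description length $L_N^*\ge L_N$. We treat both codes.

The excess lengths at a node are

$$K_w=-\log P_w+\sum_{t:w}\log p_t(s_t),\qquad R_w=-\log Q_w+\sum_{t:w}\log p_t(s_t).$$

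Consider a product of factors $e^{-K_u}$ over words none of which is a suffix of another. It is the likelihood ratio of a sequential forecast against the ideal one, so its mean is at most one. This and the recursion give

$$\mathbb Ee^{-R_w}\le1,\qquad R_w\ge\min\Big\{K_w,\sum_bR_{bw}\Big\}.\tag{6}$$

### C. The state given the past

The following description goes back to Hofbauer and Ledrappier [14]. We derive the form that we need.

We have $J_{bw}=f^{|w|}(I_w\cap fI_b)$. A nonempty $J_{bw}$ therefore equals $J_w$, unless $I_w$ contains an endpoint of $fI_b$. This happens for at most $2d$ words $w$ of each length. By Eq. (3) there is an integer $\tau=\tau(\pi)\ge1$, with $\mathbb P(\tau>k)\le Ce^{-\alpha k}$, such that $J_{w_n}$ is a fixed interval $J_\pi$ for all $n\ge\tau$.

Let $\mathcal C_k$ consist of the endpoints of the laps and their first $k$ one-sided images. It has at most $Ck$ points, and $\partial J_\pi\subset\mathcal C_\tau$. The function $G(x)=\sup_{k\ge1}k^{-3}/\operatorname{dist}(x,\mathcal C_k)$ thus satisfies

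$$|\{G>y\}|\le C/y,\qquad 1/\operatorname{dist}(x,\partial J_\pi)\le G(x)\tau^3.\tag{7}$$

*The law $\nu_\pi$ of $x_0$ given $\pi$ has a density $q_\pi$, which is positive and locally Lipschitz on $J_\pi$ and zero outside. With $\eta_\pi=q_\pi'/q_\pi$,*

$$q_\pi(x)+|\eta_\pi(x)|\le C/\operatorname{dist}(x,\partial J_\pi).\tag{8}$$

Indeed, given $w_n=w$, the density of $x_0$ is $(\rho\circ\psi_w)|\psi_w'|/\mu(w)$. Its mean $L^1$ distance from $|\psi_w'|/|I_w|$ is

$$\sum_{|w|=n}\int_{I_w}\Big|\rho-\frac{\mu(w)}{|I_w|}\Big|\,dx,$$

which tends to zero by (B). By martingale convergence, the densities $|\psi_{w_n}'|/|I_{w_n}|$ therefore converge weakly to $\nu_\pi$ along a subsequence, almost surely. They obey Eq. (8) for $n\ge\tau$, by (C) and normalization. No mass is left on $\partial J_\pi$, since $\bigcup_k\mathcal C_k$ is countable. The Arzelà–Ascoli theorem now gives the claim.

We take $\rho(x)=\mathbb Eq_\pi(x)$. Then $X_+=\{\rho>0\}$ is the union of the family $\mathcal J$ of intervals that $J_\pi$ equals with positive probability.

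Up to a null set, $X_+$ is a finite union of intervals. To see this we argue as Li and Yorke [15] do. Take the maximal open intervals on which $\rho>0$ almost everywhere, and cut them at the endpoints of the laps. Each piece is mapped into a maximal interval of at least the same $\mu$-measure. Only finitely many intervals are cut. For small $y>0$, the maximal intervals of measure at least $y$ thus form a forward invariant set, which has full measure by ergodicity.

Given $x_0=x$, the past has law $q_\pi(x)\mathbb P(d\pi)/\rho(x)$. It ends with the word $u$ with probability

$$g_u(x)=\rho(\psi_ux)|\psi_u'(x)|/\rho(x),$$

understood as zero for $x\notin J_u$. The quantity that measures the memory of the source is

$$v(x)=\frac{\operatorname{Var}\big(\eta_\pi(x)\,|\,x_0=x\big)}{\rho(x)^2}.\tag{9}$$

It is finite almost everywhere by Eqs. (7) and (8).

Appending a word $u$ to the past gives

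$$\nu_\pi(I_u)\,q_{\pi u}(x)=q_\pi(\psi_ux)\,|\psi_u'(x)|.\tag{10}$$

Put $v_u(x)=g_u(x)^3v(\psi_ux)$. The logarithmic derivative of Eq. (10) shows that

$$v_u(x)=g_u(x)\operatorname{Var}\big(\eta_\pi(x)\,|\,x_0=x,\ w_{|u|}=u\big)/\rho(x)^2.$$

The law of total variance and martingale convergence then give

$$\sum_{u\in T}v_u(x)\le v(x),\qquad\lim_{m\to\infty}\sum_{|u|=m}v_u(x)=0.\tag{11}$$

## III. FORECASTING FROM FINITE CONTEXTS

### A. The loss of one context

The best forecast from the context $w$ alone is $\theta_w(b)=\mu(wb)/\mu(w)$. With $D$ the Kullback–Leibler divergence, its loss is

$$\Delta(w)=\mathbb E\big[\nu_\pi(I_w)\,D\big(p(\cdot|\pi w)\,\|\,\theta_w\big)\big],\qquad p(b|\pi w)=\frac{\nu_\pi(I_{wb})}{\nu_\pi(I_w)}.$$

Any other distribution in place of $\theta_w$ increases this expression. Hence $\sum_b\Delta(bw)\le\Delta(w)\le\mu(w)\log d$. Also $\sum_{|w|=n}\Delta(w)\to0$, because this sum is the excess over $h$ of the conditional entropy given $n$ symbols.

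In this section and the next we fix a $\mu$-typical point $x$. Thus $\rho(x)>0$, $G(x)<\infty$ and $\mathbb E[q_\pi(x)\tau^{12}]<\infty$, and $\eta_\pi(x)$ exists for almost all $\pi$ with $x\in J_\pi$. We exclude further null sets when needed. All preimages $\psi_ux$ with $g_u(x)>0$ may be assumed typical too. Constants may depend on $x$.

Let $x\in I_w$ and $|w|\to\infty$, and put $\ell=|I_w|$. If $\ell G(x)\tau^3\le1/2$, then $I_w$ either misses $J_\pi$ or lies inside it. In the second case $\log q_\pi$ varies by at most $C\ell\tau^3$ on $I_w$. If instead $\ell G(x)\tau^3>1/2$, then $1/\ell\le C\tau^3$. Therefore

$$\nu_\pi(I_w)/\ell\to q_\pi(x),\qquad\nu_\pi(I_w)/\ell\le C\big(q_\pi(x)+\tau^3\big).\tag{12}$$

In particular, $\mu(w)\sim\rho(x)\ell$.

Let $r_b=|I_{wb}|/\ell$, and let $\ell m_b$ be the displacement of the midpoint of $I_{wb}$ from that of $I_w$. The same two cases give $|p(b|\pi w)-r_b|\le C\ell\tau^3$. For fixed $\pi$ with $x\in J_\pi$, differentiability at $x$ gives

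$$p(b|\pi w)=r_b+\ell r_bm_b\eta_\pi(x)+o(\ell).$$

Averaging by dominated convergence, with $\bar\eta=\mathbb E[\eta_\pi(x)|x_0=x]$, we find

$$p(b|\pi w)-\theta_w(b)=\ell r_bm_b\big(\eta_\pi(x)-\bar\eta\big)+o(\ell).\tag{13}$$

The left side is bounded by $C\ell\tau^3$. Decomposing the variance of a uniform distribution shows that $\sum_br_bm_b^2=2B(r)$, where

$$B(\theta)=\frac1{24}\Big(1-\sum_b\theta(b)^3\Big).$$

Call $w$ *$\delta$-regular* if, for every $b$, either $\theta_w(b)\ge\delta$ or $I_{wb}$ is empty. For such words, the divergences $D$ and $\chi^2=\sum_b(p(b|\pi w)-\theta_w(b))^2/\theta_w(b)$ satisfy

$$D\le\chi^2\le C\ell^2\tau^6,\qquad D=\tfrac12\chi^2+o(\ell^2)=\ell^2B(\theta_w)\big(\eta_\pi(x)-\bar\eta\big)^2+o(\ell^2).\tag{14}$$

Dominated convergence now gives the cubic law

$$\Delta(w)=\mu(w)^3\big[B(\theta_w)v(x)+o(1)\big].\tag{15}$$

### B. Optimal trees

We set

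$$\kappa=\frac{d-1}3,\qquad\lambda=\epsilon^3=\kappa\,\frac{\log N}N.$$

If each leaf is charged $\lambda$, the cost of the best tree below $w$ is

$$\Psi(w)=\inf_T\sum_{u\in T}\big[\lambda+\Delta(uw)\big]=\min\Big\{\lambda+\Delta(w),\sum_b\Psi(bw)\Big\}.$$

Words of probability zero are omitted from all such sums. Define

$$\xi(w)=\Psi(w)-\lambda-\sum_b\big[\Psi(bw)-\lambda\big].$$

We have $0\le\Psi-\lambda\le\Delta$. The recursion and the properties of $\Delta$ give

$$0\le\xi(w)\le\min\{\Delta(w),(d-1)\lambda\},\qquad\Psi(w)=\lambda+\sum_u\xi(uw),\tag{16}$$

where the last sum runs over all words, including the empty one.

The limiting forms of these quantities are

$$\Phi(x,z)=\inf_T\sum_{u\in T,\ g_u(x)>0}\big[1+zv_u(x)\big],\tag{17}$$

$$\varphi(x,z)=\Phi(x,z)-1-\sum_{b:\,g_b(x)>0}\big[\Phi(\psi_bx,zg_b(x)^3)-1\big].\tag{18}$$

They are continuous in $z\ge0$ by Eq. (11). As in Eq. (16), $0\le\varphi\le d-1$.

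By the *local limit* we mean that $N\to\infty$ with $x$ and $\delta$ fixed, along any $\delta$-regular words with $x\in I_w$ and $\delta\le\mu(w)/\epsilon\le1/\delta$. Put $z_w=B(\theta_w)\mu(w)^3/\lambda$. *In the local limit,*

$$\Psi(w)/\lambda-\Phi(x,z_w)\to0,\qquad\xi(w)/\lambda-\varphi(x,z_w)\to0.\tag{19}$$

To see this, fix $u$. If $g_u(x)=0$, then eventually $\mu(uw)=0$, because $X_+$ is essentially a finite union of intervals. Otherwise $\mu(uw)/\mu(w)\to g_u(x)$ and $\theta_{uw}-\theta_w\to0$. Thus $uw$ is in a local limit at $\psi_ux$, and Eq. (15) gives $\Delta(uw)/\lambda=z_wv_u(x)+o(1)$.

This proves the first relation for trees of depth at most $m$. Restricting the depth to $m$ raises $\Psi$ by at most $\sum_{|u|=m}\Delta(uw)$, and $\Phi$ by at most $z\sum_{|u|=m}v_u$. By Eq. (11) we may let $m\to\infty$. The second relation follows by applying the first to $w$ and its children.

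## IV. CODE LENGTHS AT A NODE

We now show that the code cannot beat $N\Psi(w)$. More precisely, *in the local limit,*

$$\mathbb E\big(N\Psi(w)-R_w\big)_+=o(\log N).\tag{20}$$

Below, $o_P$ denotes smallness in probability.

### A. Frequencies

Let $|F_w(\pi)|\le C\tau^6$. Suppose that $F_w(\pi)\to F(\pi)$ as $I_w$ shrinks to $x$, for almost all $\pi$ with $x\in J_\pi$. Then, uniformly in $N\ge\mu(w)^{-2}$,

$$\mathbb E\Big|\sum_{t:w}F_w(\pi_{t-|w|})-N\,\mathbb E\big[F_w\nu_\pi(I_w)\big]\Big|=o(N\ell).\tag{21}$$

After a shift of time, the terms of the sum are $F_w(\pi_t)1\{x_t\in I_w\}$. Subtract their conditional means $F_w(\pi_t)\nu_{\pi_t}(I_w)$. The differences have variance $O(\ell)$ by Eq. (12), and they are orthogonal at lags of at least $|w|$. Their sum has variance $O(N|w|\ell)$, which is $o(N^2\ell^2)$ by (B).

The conditional means, divided by $\ell$, converge in $L^1$ to the fixed function $F(\pi_t)q_{\pi_t}(x)$. The ergodic theorem for this function proves Eq. (21).

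Taking $F_w=1$ gives $n_w/(N\mu(w))\to1$. We also apply Eq. (21) to the functions in Eqs. (13) and (14), divided by $\ell$ and $\ell^2$ respectively, passing to subsequences on which $r_b$ and $m_b$ converge. In the local limit $N\ell^3\asymp\log N$, and we obtain

$$\begin{aligned}\sum_{t:w}\big[p_t(b)-\theta_w(b)\big]&=o_P(N\ell^2),\\ \sum_{t:w}D(p_t\|\theta_w)&=N\Delta(w)+o_P(\log N),\\ \sum_{t:w}\chi^2(p_t\|\theta_w)&=2N\Delta(w)+o_P(\log N).\end{aligned}\tag{22}$$

### B. Leaves

Let $u$ be a word ending with $w$, with $n_u\ge1$. Put

$$\Lambda_u=\sum_{t:u}\log\frac{p_t(s_t)}{\theta_w(s_t)},\qquad Y_{u,b}=\sum_{t:u}\big[1\{s_t=b\}-p_t(b)\big].$$

Equation (4) and the inequality $D\le\chi^2$ give

$$K_u=\frac{d-1}2\log n_u+\Lambda_u-n_uD(\hat\theta_u\|\theta_w)+O(1),\tag{23}$$

$$n_uD(\hat\theta_u\|\theta_w)\le\frac2{n_u}\sum_{b:\,\theta_w(b)>0}\frac{Y_{u,b}^2+\big(\sum_{t:u}[p_t(b)-\theta_w(b)]\big)^2}{\theta_w(b)}.\tag{24}$$

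The sum $Y_{u,b}$ is a martingale along the successive occurrences of $u$. Apply the maximal Azuma–Hoeffding inequality on each range $2^i\le n_u<2^{i+1}$. For every $\beta>0$ this gives

$$\mathbb P\big(Y_{u,b}^2>\beta n_u\log N\big)\le CN^{-\beta}\log N.\tag{25}$$

For $u=w$, the right side of Eq. (24) is therefore $o_P(\log N)$. Moreover, $\Lambda_w-\sum_{t:w}D(p_t\|\theta_w)$ is a martingale sum with variance $O(\log N)$, by Eq. (14) and the inequality $y\log^2y\le(y-1)^2$. Since $\log n_w\sim\frac23\log N$,

$$K_w=N\lambda+N\Delta(w)+o_P(\log N).\tag{26}$$

### C. Deep trees

The mixture (5) also contains trees whose leaves are too rare for Eq. (26). We show that they do not save the cost of a leaf:

$$R_w\ge N\lambda-4N\Delta(w)-o_P(\log N).\tag{27}$$

By Egorov's theorem there is a set $E$ of positive measure with two properties. On $E$, the density $\rho$ is bounded above and away from zero. Also, the limit $\mu(w)/|I_w|\to\rho$ and Eq. (21) with $F_w=1$ hold uniformly on $E$.

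Take a past that is typical given $x_0=x$, and call its suffixes $u_k$. By the ergodic theorem, $k^{-1}\log g_{u_k}(x)\to-h$, and $\psi_{u_k}x\in E$ with a positive limiting frequency. All the intervals $J_{u_k}$ contain a fixed neighborhood of $x$. Hence (C) bounds the distortion of $\psi_{u_k}$ on $I_w$ uniformly in $k$.

Fix $0<\beta<1/6$, and choose $k\sim\beta h^{-1}\log N$ with $\psi_{u_k}x\in E$. Then

$$\mu(u_kw)\asymp|I_{u_kw}|\asymp g_{u_k}(x)\,\ell=N^{-1/3-\beta+o(1)}.$$

With probability tending to one, every node $u_jw$ with $0\le j\le k$ therefore occurs at least $N^{2/3-2\beta}$ times.

Since $g_{u_k}(x)\to0$, there are infinitely many such pasts. Taking a sufficiently large fixed number of them, we obtain a deterministic union $V$ of paths starting at $w$, with $|V|=O(\log N)$ and $2^{-|V|}\le N^{-\kappa}$.

A tree either has a leaf in $V$, or has all nodes of $V$ as internal nodes. Trees of the second kind have total weight $2^{-|V|}$. By the remark before Eq. (6),

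$$e^{-R_w}\le N^{-\kappa}\,\Xi+\sum_{u\in V}e^{-K_u}\,\Xi_u,$$

where $\Xi$ and the $\Xi_u$ are nonnegative with mean at most one. The same is true of $e^{-\Lambda_u}$. By Markov's inequality, all these variables are at most $\log^2N$ with probability tending to one.

By the Cauchy–Schwarz inequality, the second term in Eq. (24) contributes at most $2\sum_{t:w}\chi^2(p_t\|\theta_w)$, whatever $u$ is. Equations (22)–(25) thus give, simultaneously for $u\in V$,

$$K_u\ge(\kappa-C\beta)\log N-4N\Delta(w)-o_P(\log N),$$

with $C$ independent of $\beta$. Letting $\beta\to0$ proves Eq. (27).

Now iterate Eq. (6) to a fixed depth $m$ below $w$. Use Eq. (26) for leaves above this depth and Eq. (27) for nodes at this depth. The result is

$$R_w\ge N\Psi(w)-5N\sum_{|u|=m}\Delta(uw)-o_P(\log N).$$

By Eq. (11), the middle term is an arbitrarily small multiple of $\log N$ for large $m$. Finally, $N\Psi(w)=O(\log N)$, and the negative part of $R_w$ has mean at most one by Eq. (6). This proves Eq. (20).

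## V. COUNTING CONTEXTS

### A. Overlaps

Let $\mathcal W_y$ be the set of words with $y\le\mu(w)<2y$. We need the following *overlap bound*.

*The number of $n$ with $w_n\in\mathcal W_y$, and the number of $w\in\mathcal W_y$ with $x_0\in I_w$, have all moments bounded uniformly in $y$. In particular, $\#\mathcal W_y\le C/y$.*

The joint law of $(\pi,x_0)$ has density $M=q_\pi(x_0)/\rho(x_0)$ with respect to the product of its marginals. We have $M\le CG(x_0)\tau^3/\rho(x_0)$ and $\mu(\rho<1/y)\le C/y$. Together with (A) and Eq. (7), this gives $\mathbb P(M>y)\le Cy^{-\alpha}$.

Under the product law, $M_n=g_{w_n}(x_0)/\mu(w_n)$ is a martingale converging to $M$. Stopping at first passages gives

$$\mathbb P\big(\inf_nM_n<1/y\big)\le1/y,\qquad\mathbb P\big(\sup_nM_n>y^2\big)\le\mathbb P(M>y)+1/y.$$

Hence $H=\sup_n|\log M_n|$ has exponential tails.

Let $\sigma$ be the time shift, and put

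$$Z_n=-\log g_{w_n}(x_0)=-\log\mu(w_n)-\log M_n,\qquad Z_{-n}=-Z_n\circ\sigma^n.$$

This sequence has stationary nonnegative increments of mean $h$. By Eq. (3), $\mathbb P(Z_n\le2)\le Ce^{-\alpha n}$. Thus $\#\{n\in\mathbb Z:|Z_n|\le2\}$ has all moments.

We transfer this to distant windows by a standard argument for stationary point processes [16]. On pairs $(\omega,\zeta)$ with $\zeta\in\mathbb R$, the maps

$$S^n(\omega,\zeta)=(\sigma^{-n}\omega,\zeta-Z_n)$$

preserve $d\mathbb P\,d\zeta$. A fundamental domain is $\mathcal F=\{0\le\zeta<Z_1\}$, which has measure $h$. With $\bar F=\sum_{n\in\mathbb Z}F\circ S^n$, we have

$$\int_{\mathcal F}\bar F\,W=\int F\,W\qquad\text{for every $S$-invariant }W.\tag{28}$$

The translations $U_tW(\omega,\zeta)=W(\omega,\zeta+t)$ preserve integrals of invariant functions over $\mathcal F$.

Take $F=1\{|\zeta|\le1\}$. By Eq. (28) and Hölder's inequality,

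$$\mathbb E\big[\#\{n:|Z_n-t|\le\tfrac12\}^j\big]\le\int F\,(U_t\bar F)^j\le\int_{\mathcal F}\bar F^{\,j+1}=\int F\bar F^{\,j}<\infty.$$

Now sum over unit windows, using the tails of $H$ and the Cauchy–Schwarz inequality. For all $j$ and $k$ we get

$$\sup_t\ \mathbb E\big[\#\{n:|Z_n-t|\le2H+k\}^j\big]<\infty.\tag{29}$$

This proves the first half of the overlap bound. The proof used only Eq. (3) and the tail of $M$. Both are unchanged when past and future are exchanged, so the second half follows as well.

### B. Frequent and rare contexts

Only contexts with probability of order $\epsilon$ matter. Specifically,

$$\sum_{w\in\mathcal W_y}\min\{\Delta(w),\lambda\}\le C\epsilon^2\min\big\{\epsilon/y,\ (y/\epsilon)^{1/5}\big\}.\tag{30}$$

The first bound follows from $\#\mathcal W_y\le C/y$.

For the second, take any $x\in I_w$ and put $Y=|I_w|G(x)\tau^3$. If $Y\le1/2$, Eq. (8) gives $D(p(\cdot|\pi w)\|r)\le CY^2$, with $C$ independent of $x$. Let $\beta=\mathbb P(Y>1/2\,|\,x_0\in I_w)$, and replace $\theta_w(b)$ by $(1-\beta)r_b+\beta/d$ in the definition of $\Delta$. This gives

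$$\frac{\Delta(w)}{\mu(w)}\le C\,\mathbb E[Y^2|x_0\in I_w]+\beta\log\frac{ed}\beta\le C\,\mathbb E[Y^3|x_0\in I_w]^{2/3}.$$

Consequently $\Delta(w)\le C\mu(w)^3G_1(x)^2G_2(x)$ throughout $I_w$, where

$$G_1(x)=\sup_{I_u\ni x}\frac{|I_u|\inf_{I_u}G}{\mu(u)},\qquad G_2(x)=\sup_{I_u\ni x}\mathbb E[\tau^9|x_0\in I_u].$$

By Doob's inequality, $G_2$ has all moments. The set $\{G_1>t\}$ is a disjoint union of maximal intervals $I_u$ with $\mu(u)<|I_u|\inf_{I_u}G/t$. Those with $2^j\le\inf_{I_u}G<2^{j+1}$ have total length at most $C2^{-j}$, by Eq. (7). Their $\mu$-measure is therefore at most $C\min\{1/t,2^{-\alpha j}\}$. Since $G$ is bounded below, summing over $j$ gives $\mu(G_1>t)\le C(\log t)/t$ for $t\ge2$.

Thus $(G_1^2G_2)^{2/5}\in L^{9/8}(\mu)$. Hölder's inequality and the overlap bound give

$$\sum_{w\in\mathcal W_y}\Delta(w)^{2/5}\le Cy^{1/5}\sum_{w\in\mathcal W_y}\int_{I_w}(G_1^2G_2)^{2/5}d\mu\le Cy^{1/5}.$$

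Since $\min\{\Delta,\lambda\}\le\Delta^{2/5}\lambda^{3/5}$, Eq. (30) follows.

### C. Absence of oscillations

Counting words by their probability is a renewal problem [17]. We need a version that does not assume a Markov partition.

*Suppose that $v$ is not zero almost everywhere. Let $\phi(x,\theta,y)$ be bounded, measurable in $x$ and continuous in $(\theta,y)$. Let it vanish for $y$ outside a compact subset of $(0,\infty)$. Then, as $\epsilon\to0$,*

$$\sum_w\int_{I_w}\phi\Big(x,\theta_w,\frac{\mu(w)}\epsilon\Big)d\mu(x)\ \to\ \frac1h\,\mathbb E\int\!\!\int_0^\infty\phi(x,p_0,y)\,\frac{dy}y\,d\mu(x).\tag{31}$$

We first show that $U_t$ is mixing, by the weak-limit method of Babillot and Coudène [18]. Let $\mathcal H$ be the Hilbert space of $S$-invariant functions that are square integrable on $\mathcal F$. By Eq. (28), restriction maps $\mathcal H$ continuously into $L^1$ of each strip $|\zeta|\le k$. Let $\mathcal H_+$ be the closed subspace of functions of $(\pi,\zeta+\log M)$, and $\mathcal H_-$ that of functions of $(x_0,\zeta)$.

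Let $F$ depend on finitely many symbols, and be continuous with compact support in $\zeta$. The corresponding functions $\bar F$ are dense in $\mathcal H$, by Eq. (28). We have

$$U_t\bar F=\sum_nF(\sigma^{-n}\omega,\ \zeta+t-Z_n).$$

As $t\to-\infty$, only large negative $n$ contribute. These terms are functions of $(x_0,\zeta)$. As $t\to+\infty$, only large positive $n$ contribute. Since $M_n\to M$, we may then replace $-Z_n$ by $\log\mu(w_n)+\log M$, which gives a function of $(\pi,\zeta+\log M)$. In both cases the error tends to zero in $L^1$ of each strip, by Eq. (29).

So if $U_\infty$ is a weak operator limit of $U_t$ along a sequence $t\to+\infty$, its range lies in $\mathcal H_+$, and the range of $U_\infty^*$ lies in $\mathcal H_-$. The operator $U_\infty$ commutes with every $U_t$, and hence with $U_\infty^*$. For a normal operator these two ranges have the same closure. The range of $U_\infty$ therefore lies in $\mathcal H_+\cap\mathcal H_-$.

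Let $W$ belong to this intersection. To show that $W$ is constant, we may first smooth it by convolution in $\zeta$. Its two representations give

$$W(x,\zeta+\log\rho(x))=W_\pi(\zeta+\log q_\pi(x))$$

for almost every $\pi$ and $x\in J_\pi$, with smooth functions $W_\pi$. For two independent pasts, the right sides agree on $J_\pi\cap J_{\pi'}$ by continuity. Differentiating in $x$ and in $\zeta$ gives

$$\big(\eta_\pi(x)-\eta_{\pi'}(x)\big)\,\partial_\zeta W(x,\cdot)=0.$$

Thus $W(x,\cdot)$ is constant for almost every $x$ with $v(x)>0$. By $S$-invariance, both this property and the value of the constant are invariant under $f$. Ergodicity shows that $W$ is constant.

It follows that $U_t$ converges weakly to the projection onto constants. For bounded $F,F_1$ supported in a strip, this says

$$\int F_1\,U_t\bar F\to\frac1h\int F_1\int F.\tag{32}$$

We can now prove Eq. (31). For a fixed support in $y$, both sides are bounded by a constant times the $L^2(\mu)$ norm of $\sup_{\theta,y}|\phi|$, by the overlap bound. It therefore suffices to treat products $\phi_1(x)\phi_2(\theta)\phi_3(\log y)$. With $t=-\log\epsilon$, the left side is

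$$\mathbb E\sum_{n\ge0}\phi_1(x_{-n})\,\phi_2(\theta_{w_n})\,\phi_3(t-Z_n-\log M_n).$$

We have $\theta_{w_n}\to p_0$ and $M_n\to M$. By Eq. (29), this expression equals $\mathbb E[\phi_2(p_0)\bar F(\omega,t-\log M)]+o(1)$, where $F=\phi_1(x_0)\phi_3(\zeta)$. That in turn is approximated by the left side of Eq. (32), with

$$F_1=\tfrac k2\,\phi_2(p_0)\,1\{|\log M|\le k,\ |\zeta+\log M|\le1/k\}.$$

As $k\to\infty$ the error tends to zero uniformly in $t$, by Eq. (29) and the uniform continuity of $\phi_3$. This proves Eq. (31).

## VI. THE SCALING LAW

**Theorem.** *Assume (A)–(C). Then*

$$\frac{L_N+\sum_{t=1}^N\log p_t(s_t)}{N^{1/3}(\log N)^{2/3}}\to c\qquad\text{in }L^1,\tag{33}$$

*and the same holds for $L_N^*$. The constant is finite and equals*

$$c=\frac1{3h}\Big(\frac{d-1}3\Big)^{2/3}\,\mathbb E\big[B(p_0)^{1/3}\big]\int\!\!\int_0^\infty\varphi(x,z)\,z^{-4/3}\,dz\,d\mu(x).\tag{34}$$

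*It vanishes if and only if $v=0$ almost everywhere.*

Taking expectations in Eq. (33) gives Eq. (2). We prove the theorem in three steps.

### A. The ideal cost

Call a word *$A$-central* if $1/A\le\mu(w)/\epsilon\le A$. Put

$$e(w,x)=\min\Big\{1,\ \Big|\frac{\xi(w)}\lambda-\varphi(x,z_w)\Big|+\frac{\mathbb E(N\Psi(w)-R_w)_+}{N\lambda}\Big\}.$$

For each fixed $A$,

$$\sum_{w\ A\text{-central}}\int_{I_w}e(w,x)\,d\mu(x)\to0.\tag{35}$$

For the $\delta$-regular words this follows from Eqs. (19) and (20), the overlap bound and dominated convergence.

For the other words, note that $p_0(b)=0$ implies $I_{w_nb}=\emptyset$ for $n\ge\tau$. So $w_n$ is eventually $\delta$-regular, unless $p_0$ has a component in $(0,\delta]$. The probability of that event tends to zero with $\delta$. The overlap bound and the Cauchy–Schwarz inequality complete the proof of Eq. (35).

By Eq. (16),

$$\frac{\Psi(\emptyset)}{\epsilon^2}=\epsilon+\sum_w\int_{I_w}\frac{\xi(w)}\lambda\,\frac\epsilon{\mu(w)}\,d\mu.$$

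By Eq. (30) the sum is bounded, and words that are not $A$-central contribute $O(A^{-1/5})$. For central words, Eq. (35) lets us replace $\xi/\lambda$ by $\varphi$. Apply Eq. (31) to $\varphi(x,B(\theta)y^3)/y$ times a continuous cutoff in $y$, and then remove the cutoff. This gives

$$\frac{\Psi(\emptyset)}{\epsilon^2}\to\frac1h\,\mathbb E\int\!\!\int_0^\infty\varphi\big(x,B(p_0)y^3\big)\frac{dy}{y^2}\,d\mu(x)=\kappa^{-2/3}c.\tag{36}$$

If $v=0$ almost everywhere, then $\varphi=0$, and Eq. (36) holds with $c=0$ without using Eq. (31).

Conversely, suppose that $c=0$. Since $h>0$, we have $\mathbb EB(p_0)^{1/3}>0$, so $\varphi=0$ almost everywhere. Iterating Eq. (18) and using Eq. (11) gives $\Phi=1$. But $\Phi(x,z)\ge\min\{2,1+zv(x)\}$, because a tree with only one leaf $u$ of positive probability has $v_u=v$. Hence $v=0$.

### B. Upper bound

Starting from the root, split a node only when this strictly lowers the cost. A lower cost requires at least two leaves of positive probability, so every split node has $\Delta(w)>\lambda$. By Eqs. (3) and (30), the resulting optimal tree $T$ has depth $O(\log N)$ and $O(1/\epsilon)$ nodes.

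Use this tree in Eq. (5), and take $\theta=\theta_u$ in Eq. (4) at each leaf $u$. We have

$$\log(n_u+1)\le\log(N\epsilon)+\frac{n_u+1}{N\epsilon},\qquad\sum_{u\in T}n_u=N,$$

and $\frac{d-1}2\log(N\epsilon)=N\lambda+O(\log\log N)$. Therefore

$$\mathbb EL_N^*-Nh\le N\Psi(\emptyset)+O(\epsilon^{-1}\log\log N)=N\Psi(\emptyset)+o(N\epsilon^2).\tag{37}$$

### C. Lower bound

Let $T_0$ be the tree whose internal nodes are the words with $\mu(w)>A\epsilon$. It has depth $O(\log N)$, and $|T_0|\le C/(A\epsilon)$ by the overlap bound.

Splitting a context can only increase the maximal likelihood. By Eq. (4) and $Q_w\ge P_w/2$, every internal node $u$ thus satisfies $P_u\le\prod(N^CQ_w)$, where the product runs over the leaves $w\in T_0$ below $u$. Equation (6) then gives $R_\emptyset\ge\sum_{w\in T_0}R_w-C|T_0|\log N$. Also $\Psi(\emptyset)\le\sum_{w\in T_0}\Psi(w)$.

Let $T_1$ be the set of $w\in T_0$ with $\mathbb E(N\Psi(w)-R_w)_+>N\lambda$. The negative part of each $R_w$ has mean at most one, so

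$$\mathbb E\big(N\Psi(\emptyset)-R_\emptyset\big)_+\le\frac CA\,N\epsilon^2+N\sum_{w\in T_1}\sum_u\xi(uw).\tag{38}$$

Take $A'>A$. The $A'$-central words in $T_1$ have total probability $o(1)$, by Eq. (35). The remaining words in $T_1$ have total probability at most $|T_0|\epsilon/A'\le C/A'$. As $A'$ is arbitrary, the probability that $\pi$ ends with a word of $T_1$ tends to zero.

By the overlap bound and the Cauchy–Schwarz inequality, only $o(1/\epsilon)$ of the words $uw$ in Eq. (38) are then $A'$-central. They contribute $o(\epsilon^2)$ to the double sum. The other words contribute $O(A'^{-1/5}\epsilon^2)$, by Eq. (30).

Letting $N$, $A'$ and $A$ tend to infinity in this order, we find

$$\mathbb E\big(N\Psi(\emptyset)-R_\emptyset\big)_+=o(N\epsilon^2).$$

Together with Eq. (37) and $L_N\le L_N^*$, this shows that the excess lengths of both codes differ from $N\Psi(\emptyset)$ by $o(N\epsilon^2)$ in $L^1$. Equation (36) completes the proof. ∎

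## VII. APPLICATIONS

### A. Expanding maps

Let $f$ be $C^2$ up to the endpoints of its laps, with $\inf|f'|>1$. Then (B) is immediate. The chain rule bounds $\psi_w''/\psi_w'$ by a geometric series, which gives (C). Ergodic absolutely continuous invariant measures exist and have bounded densities [15,19], which gives (A).

If every lap is mapped onto the whole interval, then $J_\pi$ is always the interior of $X$. In that case $v=0$ means $q_\pi=\rho$, so that the future is independent of the past. For these maps, therefore, *$c>0$ unless the symbols are independent.*

### B. The logistic map

Let $f(x)=1-ax^2$ on $X=[1-a,1]$, with $1<a\le2$ and the partition at $0$. The Collet–Eckmann condition says that $|(f^n)'(1)|$ grows exponentially. Avila and Moreira [20] proved it for almost every parameter without an attracting cycle. These parameters have positive measure [21].

Under this condition, Nowicki and van Strien [22] give an ergodic invariant probability with $\mu(E)\le C|E|^{1/2}$, which is (A). The intervals of monotonicity of $f^n$ shrink exponentially [23], which is (B). The negative Schwarzian derivative makes $|\psi_w'|^{-1/2}$ concave, which gives (C) with constant $2$. So the theorem applies.

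*For every Collet–Eckmann parameter $a<2$, the constant $c$ is positive.*

Suppose that $v=0$. Then almost all the functions $\eta_\pi$ are restrictions of a single function $\eta$, which is locally bounded on $X_+$. By Eq. (10), almost everywhere on $X_+$,

$$\eta(x)=\eta(f^nx)\,(f^n)'(x)+\frac{(f^n)''(x)}{(f^n)'(x)}.\tag{39}$$

By (B), some $y\in X_+$ satisfies $f^j(y)=0$. If $f^k(0)\in X_+$ for some $k\ge1$, take $n=j+k$. Near $y$ the last term in Eq. (39) is then unbounded, while the other two are bounded. Hence no point $f^k(0)$ with $k\ge1$ lies in $X_+$.

All endpoints of the intervals in $\mathcal J$ are such points, so these intervals are pairwise disjoint. By Eq. (10), a member of $\mathcal J$ that does not contain $0$ is mapped diffeomorphically onto a member. Following the orbit of $y$, we reach a member $J$ that contains $0$.

Both halves of $J$ are mapped onto members with right endpoint $1$, and hence onto the same member. So $J$ is symmetric. By recurrence, a first return $F=f^r$ maps each half of $J$ diffeomorphically onto $J$. In particular, the critical orbit is finite, and $F$ has a fixed point $x^*\in J\setminus\{0\}$.

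Almost all pasts with $J_\pi=J$ have the same density $q$. Let $p_\pm$ be its masses on the two halves. Equation (10) gives

$$p_\pm\,q(Fx)\,|F'(x)|=q(x)\qquad(x\in J,\ \pm x>0).$$

The map $F$ is even, and $q$ is continuous and positive at $0$. Hence $p_+=p_-=1/2$, and so $|F'(x^*)|=2$.

In the coordinate $z=-ax$, the map is $z\mapsto z^2-a$. A finite critical orbit makes $a$ a root of a monic integer polynomial. The periodic points are then algebraic integers as well. The multiplier is $F'(x^*)=2^rz_1\cdots z_r$, where $z_1,\ldots,z_r$ is the orbit. So $2^{1-r}$ is an algebraic integer, which forces $r=1$. Then $J=(-1,1)$ and $a=2$. ∎

At $a=2$ the symbols are independent, and $c=0$.

### C. Extrapolation

When $c>0$, the bias divided by $\log N/N^\gamma$ tends to zero for $\gamma\le2/3$ and to infinity for $\gamma>2/3$. Thus Eq. (1) is not asymptotically exact for these codes with any choice of parameters. At $\gamma=2/3$ it is off only by a factor $(\log N)^{1/3}$, which would be hard to detect in a fit.

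Since the exponent is known, the leading bias can be removed without fitting. Equation (2) gives

$$\mathbb E\,\frac{4\hat h_{8N}-\hat h_N}3=h+o\Big(\Big(\frac{\log N}N\Big)^{2/3}\Big).\tag{40}$$

A single sequence also carries the fluctuation of the ideal length $-\sum_t\log p_t(s_t)$, which can exceed the bias. This has to be reduced by averaging over samples, as was done in Ref. 1.

## VIII. SUMMARY AND CONCLUSIONS

For chaotic interval maps we have replaced the extrapolation ansatz of Ref. 1 by a theorem. The bias of the context-tree entropy estimate is $(c+o(1))(\log N/N)^{2/3}$, with $c$ given by Eq. (34). The constant is positive for almost every chaotic logistic map. It is the same whether one averages over all trees or selects the best one.

The theorem concerns context-tree weighting, which Ref. 1 discusses, and the globally shortest description. It does not cover the sequential stopping rule used for the numerical curves there. We give no rate for the $o(1)$ term, and we do not decide whether particular values such as $a=1.8$ satisfy the Collet–Eckmann condition.

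The exponent comes from the cubic law (15), and thus from the smoothness of a one-dimensional state. Nothing here suggests that it applies to written texts or to the Feigenbaum point. Dissipative maps of the plane, which also have a single unstable direction, are the natural next case.
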